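\documentclass[titlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{}[section]

\title{Pure pairs and subdivisions that leave a forest intact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a forest in a graph $H$. We prove that for some $\eps>0$, every graph $G$ with $|G|\ge 2$ has a vertex of degree at least $\eps|G|$, or two disjoint sets of at least $\eps|G|$ vertices with no edges between them, or an induced subdivision of $H$ in which exactly the edges of $F$ are left unsubdivided. This was conjectured by Chudnovsky, Scott, Seymour and Spirkl, who proved it when $F$ is a path. We also show that the subdividing paths can be given logarithmic length, which is best possible, and we determine which residues can be prescribed for their lengths.
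\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and say that $G$ {\em contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$. Two disjoint sets of vertices are {\em anticomplete} if no edge joins them, and {\em complete} if all possible edges join them; in either case they form a {\em pure pair}. An {\em ideal} is a class of graphs closed under isomorphism and induced subgraphs.

The Erd\H{o}s-Hajnal conjecture~\cite{EH} predicts a clique or stable set of polynomial size in the members of any ideal that omits some graph. One way to obtain this is through the {\em strong Erd\H{o}s-Hajnal property}: that for some $c>0$, each member $G$ with $|G|\ge2$ has a pure pair of sets of size at least $c|G|$. A theorem of R\"odl~\cite{rodl} turns this into a question about sparse graphs. What must a graph contain, if its degrees are small and it has no two large anticomplete sets?

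Such graphs contain long paths~\cite{BLT}, long cycles~\cite{BBT}, and subdivided caterpillars~\cite{LPSS}. Chudnovsky, Scott, Seymour and Spirkl proved two far more general results: such graphs contain any given forest~\cite{pure1}, and they contain a subdivision of any given graph~\cite{pure2}. They also proposed a common strengthening. If $F$ is a subgraph of $H$, an {\em $F$-filleting} of $H$ is obtained by replacing each edge of $H$ outside $F$ by a path of length at least two with new internal vertices. We call these paths {\em handles}. The main theorem of~\cite{pure2} finds an $F$-filleting when $F$ is a path, and Conjecture 2.4 of that paper asks for one whenever $F$ is a forest. We prove the conjecture.

\begin{thm}\label{forest}
For every graph $H$ and every forest $F$ in $H$, there exists $\eps>0$ such that if $|G|\ge2$, then either
\begin{itemize}
\item some vertex of $G$ has degree at least $\eps|G|$; or
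\item $G$ has two anticomplete sets, each of size at least $\eps|G|$; or
\item $G$ contains an $F$-filleting of $H$.
\end{itemize}
\end{thm}

This fails whenever $F$ has a cycle. The cases $F=H$ and $E(F)=\emptyset$ are the two results mentioned above, and our proof assumes neither of them. For pure pairs we deduce:

\begin{thm}\label{strong}
For $j=1,2$, let $F_j$ be a forest in a graph $H_j$. The ideal of graphs $G$ such that $G$ contains no $F_1$-filleting of $H_1$, and its complement contains no $F_2$-filleting of $H_2$, has the strong Erd\H{o}s-Hajnal property.
\end{thm}

There has been related work since~\cite{pure2}. Davies~\cite{davies} adapted its method to pivot-minors, and also treated subdivisions in which every edge becomes a path of length $2\ell$ modulo $q$. Scott, Seymour and Spirkl~\cite{pure5,pure8} showed that excluding one suitably sparse graph and its complement gives a pure pair of sets of size $\Omega(|G|^{1-c})$, and in~\cite{pure8} they mention an unpublished variant for subdivisions that keep a spanning tree. Those results prescribe the lengths of the handles exactly, but do not give two sets of linear size.

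The next section states a stronger form of \ref{forest}, which is proved in sections \ref{sec:prelim}--\ref{sec:hide}. The proof has two cases. In the first, some connected set has many neighbours and many non-neighbours in each of many blocks of vertices, and we use it to add a handle inductively. This follows the leaf-adding step of~\cite{pure1}. In the second case, we find blocks between which the degrees fall off in a definite order. There we embed a tree at random, and hide it among decoy vertices while the handles are built. The last section discusses residues, and the ``masses'' of~\cite{pure2}.

\section{Statement of results}

For $0<\gamma\le\eps$, let us call $G$ {\em $(\gamma,\eps)$-coherent} if $|G|\ge2$, all its degrees are less than $\eps|G|$, and it has no anticomplete sets $A,B$ with $|A|\ge\gamma|G|$ and $|B|\ge\eps|G|$. Here is our main result.

\begin{thm}\label{main}
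For every graph $H$ and every forest $F$ in $H$, there exists $\eps>0$ such that for all $\gamma$ with $0<\gamma\le\eps$, every $(\gamma,\eps)$-coherent graph $G$ contains an $F$-filleting of $H$ in which each handle has length at most
$$\frac{40\log|G|}{\log(1/\gamma)}.$$
\end{thm}

Taking $\gamma=\eps$ gives \ref{forest}, with handles of length $O(\log|G|)$. Taking $\gamma=|G|^{-c}$ gives handles of length at most $40/c$, whatever $H$ is.

The usual random construction shows that \ref{main} is sharp. Let $\gamma\le1/3$, let $n$ be large, and take a random graph on $2n$ vertices with edge probability $\gamma^{-3}/n$. The expected number of anticomplete pairs of sets of size at least $\gamma n$ is at most $(9e^{-1/\gamma})^n$. The expected number of cycles of length at most $g=\log n/(8\log(1/\gamma))$ is $O(n^{1/2})$, and with high probability all degrees are $o(n)$. Deleting $n$ suitable vertices leaves a $(\gamma,\gamma)$-coherent graph of girth more than $g$. So $F$ must be a forest. Moreover, when $H$ is a cycle with one edge outside $F$, the handle has length at least $g-|H|$; so only the constant $40$ can be improved.

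An ideal is {\em coherent} if it has an $(\eps,\eps)$-coherent member for every $\eps>0$. In section \ref{sec:last} we deduce the following from \ref{forest}.

\begin{thm}\label{residues}
Let $F$ be a forest in $H$ and let $q\ge1$ be an integer. Let $r(e)$ be an integer for each $e\in E(H)$, with $r(e)=1$ for $e\in E(F)$. The following are equivalent:
\begin{itemize}
\item every coherent ideal has a member that is an $F$-filleting of $H$ in which, for each $e\notin E(F)$, the handle replacing $e$ has length $r(e)$ modulo $q$;
\item either $q$ is odd, or the sum of $r$ over every cycle of $H$ is even.
\end{itemize}
\end{thm}

\noindent{\bf Proof of \ref{strong}, assuming \ref{forest}.\ \ }
R\"odl's theorem~\cite{rodl} states that for every graph $J$ and $\eps>0$ there exists $\delta>0$ such that, if $G$ does not contain $J$, then for some $X\subseteq V(G)$ with $|X|\ge\delta|G|$, either $G[X]$ or its complement has all degrees less than $\eps|X|$. Apply this with $J$ an $F_1$-filleting of $H_1$, and with $\eps<1$ satisfying \ref{forest} for both $(H_1,F_1)$ and $(H_2,F_2)$. If $|X|\ge2$, then \ref{forest} gives a pure pair of sets of size at least $\eps\delta|G|$. Otherwise $\eps\delta|G|\le1$, and two singletons will do. This proves \ref{strong}.~\bbox

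\section{Some preliminaries}\label{sec:prelim}

To avoid a long hierarchy of constants, we pass to a limit. Suppose that \ref{main} is false for some pair $(H_0,F_0)$. Then for each integer $i\ge4$ there is a $(\gamma_i,\eps_i)$-coherent graph $G_i$, with $0<\gamma_i\le\eps_i=1/i$, that contains no $F_0$-filleting of $H_0$ with all handles of length at most $40\rho_i$, where
$$n_i=|G_i|,\qquad \rho_i=\frac{\log n_i}{\log(1/\gamma_i)}.$$
Each vertex has more than $n_i-1-\eps_in_i\ge\eps_in_i$ non-neighbours, so $\gamma_in_i>1$. Consequently $n_i>i$ and $\rho_i>1$.

Fix a nonprincipal ultrafilter on the values of $i$; ``almost all $i$'' refers to this ultrafilter. Until the end of section \ref{sec:hide} we drop the subscript $i$, with the following conventions.
\begin{itemize}
\item A set $X\subseteq V(G)$ means a sequence of sets $X_i\subseteq V(G_i)$, and likewise for vertices, numbers and functions. Constructions are carried out in each $G_i$ separately, and assertions are meant to hold for almost all $i$.
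\item A {\em constant} does not depend on $i$. A choice from a fixed finite list is the same for almost all $i$, and may be treated as constant. The parameters $H,F,K,k,m$ below are always constant.
\item $x=O(y)$ means that $x\le Cy$ for some constant $C$; when this is asserted on a set of vertices, one constant serves for the whole set. Also $x=o(y)$ means that $|x|\le cy$ for every constant $c>0$.
\item A set $X$ is {\em small} if $|X|=o(n)$, and {\em large} otherwise, that is, if $|X|\ge cn$ for some constant $c>0$.
\end{itemize}
Thus all degrees are $o(n)$, and no two large sets are anticomplete. The union of a constant number of small sets is small. Also, if $f$ is a real function on two disjoint large sets, then they have large subsets such that every value of $f$ on one subset is at least every value on the other. To see this, take the upper half of the set with the larger median, and the lower half of the other set. We call this {\em separating by medians}.

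Let $N(X)$ be the set of vertices with a neighbour in $X$, and $N[X]=X\cup N(X)$. A set $X$ has {\em radius} at most $r$ if some vertex of $X$, its {\em centre}, is joined to each vertex of $X$ by a path of length at most $r$ inside $X$. Adding vertices of $N(X)$ raises the radius by at most one. If we list $X$ in order of distance from its centre, measured inside $X$, then each nonempty initial segment also has radius at most $r$; ``initial segment'' will always refer to such a list. We call $X$ {\em tight} if it has radius at most $14\rho$.

The following is a weighted form of an expansion argument from~\cite{pure5}.

\begin{thm}\label{ball}
Let $J$ be a graph with positive integer vertex weights $w$, of total weight $W$, where $cn\le W\le n$ for some constant $c>0$. Suppose that $J$ has no anticomplete sets $A,B$ with $w(A)\ge\gamma n$ and $w(B)\ge\eps n$. Then some set of radius at most $4\rho$ in $J$ has weight at least $W/2$.
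\end{thm}
\Proof Let $\tau=\gamma^{-1/2}$. Choose $Y\subseteq V(J)$ maximal with $w(Y)<\gamma n$ and $w(N[Y])\le\tau w(Y)$. We claim that $w(N[X]\setminus Y)>\tau w(X)$ for every nonempty $X\subseteq V(J)\setminus Y$ with $w(X)<\gamma n$. Otherwise
$$w(N[X\cup Y])\le\tau w(X\cup Y)\le 2\tau\gamma n=o(n),$$
so $w(X\cup Y)\ge\gamma n$ by maximality, and $X\cup Y$ is anticomplete to a set of weight $W-o(n)$, a contradiction.

Let $X_r$ be the ball of radius $r$ in $J\setminus Y$ about some fixed vertex. Since $\tau^{2\rho}=n$, the claim gives $w(X_r)\ge\gamma n$ for some $r\le2\rho+1$. Then $N[X_r]$ has weight at least $W-\eps n\ge W/2$, and radius at most $2\rho+2\le4\rho$. This proves \ref{ball}.~\bbox

A {\em blockade} of {\em length} $K$ is a sequence of $K$ disjoint large sets, its {\em blocks}. A {\em contraction} is obtained by replacing each block by a large subset. The terminology and the next observation are adapted from~\cite{pure1}.

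\begin{thm}\label{saturate}
Take a constant number of properties of blockades, each inherited by contractions. Every blockade has a contraction $\mathcal B$ such that each of these properties that holds for some contraction of $\mathcal B$ holds for $\mathcal B$.
\end{thm}
\Proof Consider the properties in turn, and pass to a contraction with the current property whenever there is one. This proves \ref{saturate}.~\bbox

\section{Splitting}

An $F$-filleting $J$ of $H$, induced in $G$, is {\em rainbow} for a blockade if $V(J)$ lies in the union of the blocks, all handles have length at most $40\rho$, and each vertex of $H$ is the only vertex of $J$ in its block. We will prove:

\begin{thm}\label{rainbow}
For every graph $H$ and forest $F$ in $H$, there exists $K$ such that every blockade of length $K$ has a rainbow $F$-filleting of $H$.
\end{thm}

Since $V(G)$ can be partitioned into $K$ large sets, this contradicts the choice of the graphs $G_i$, and so it implies \ref{main}.

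A set $X$ {\em splits} a set $B$, disjoint from it, if $B\cap N(X)$ and $B\setminus N(X)$ are both large. A blockade is {\em $m$-unsplit} if no $m$ of its blocks are all split by one tight set lying in the union of the other blocks. This property is preserved by contraction, and by omitting or reordering blocks. Most of the work goes into the following special case.

\begin{thm}\label{unsplit}
For every graph $H$, forest $F$ in $H$ and integer $m\ge2$, there exists $K$ such that every $m$-unsplit blockade of length $K$ has a rainbow $F$-filleting of $H$.
\end{thm}

\noindent{\bf Proof of \ref{rainbow}, assuming \ref{unsplit}.\ \ }
We use induction on $|H|+|E(H)|$, the null graph being trivial. If some edge $uv$ of $H$ is not in $F$, let $H'$ be obtained by deleting it, and let $S=\{u,v\}$. Otherwise $H$ is a forest; let $H'$ be obtained by deleting a vertex $x$ of degree at most one, and let $S$ be the set of neighbours of $x$. Let $F'=F\cap H'$. Choose $m\ge2$ satisfying \ref{rainbow} for $(H',F')$, and then $K$ satisfying \ref{unsplit} for $H,F,m$.

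Let $(B_1,\ldots,B_K)$ be a blockade. For a set $I$ of $m$ indices and an injection $\sigma:V(H')\to I$, an {\em $(I,\sigma)$-copy} is an $F'$-filleting of $H'$, rainbow for $(B_j:j\in I)$, with each $z\in V(H')$ in $B_{\sigma(z)}$. Having no $(I,\sigma)$-copy is inherited by contractions. So by \ref{saturate} we may assume, for all $I,\sigma$, that if there is an $(I,\sigma)$-copy then every contraction has one.

By \ref{unsplit}, we may assume that for some set $I$ of $m$ indices, a tight set $X\subseteq\bigcup_{j\notin I}B_j$ splits $B_j$ for all $j\in I$. By the choice of $m$ there is an $(I,\sigma)$-copy for some $\sigma$. Replace $B_j$ by $B_j\cap N(X)$ for $j\in\sigma(S)$, and by $B_j\setminus N(X)$ for the other $j\in I$. This contraction has an $(I,\sigma)$-copy, and the vertices of this copy with a neighbour in $X$ are precisely those in $S$.

If we deleted $uv$, add a shortest path from $u$ to $v$ with interior in $X$; its length is between $2$ and $28\rho+2$. If we deleted $x$, add a vertex of $X$, adjacent to the member of $S$ if there is one. Either way we obtain a rainbow $F$-filleting of $H$. This proves \ref{rainbow}.~\bbox

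\section{Comparing degrees}

Let $d(v,Z)$ be the number of neighbours of $v$ in $Z$, and put
$$f_Z(v)=d(v,Z)+1,\qquad f_Z(X)=\sum_{v\in X}f_Z(v).$$
Thus $|N(X)\cap Z|\le f_Z(X)$. For disjoint large sets $S,Y,Z$, we say that $S$ {\em prefers} $Y$ to $Z$, and write $S:Y\succ Z$, if there do not exist large sets $S'\subseteq S$ and $Y'\subseteq Y$ with
$$d(v,Y')=O(f_Z(v))\quad\text{for }v\in S'.$$
This is inherited by large subsets of $S$, $Y$ and $Z$. Moreover, if $S:Y\succ Z_1$ and $S:Y\succ Z_2$, then $S:Y\succ Z_1\cup Z_2$. Indeed, on half of any set $S'$ the same one of $f_{Z_1},f_{Z_2}$ is the larger, and $f_{Z_1\cup Z_2}$ is at most twice that one.

\begin{thm}\label{cover}
If $S:Y\succ Z$ and $\eta>0$ is a constant, then there exists $X\subseteq S$ such that $f_Z(X)\le\eta n$ and $Y\setminus N(X)$ is small.
\end{thm}
\Proof Start with $X=\emptyset$. While some $v\in S$ has at least $f_Z(v)/\eta$ neighbours in $Y\setminus N(X)$, add $v$ to $X$. Throughout, $f_Z(X)\le\eta|Y|$. At the end, $d(v,Y\setminus N(X))<f_Z(v)/\eta$ for all $v\in S$, so $Y\setminus N(X)$ is not large. This proves \ref{cover}.~\bbox

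Next we show that a failure to split produces a preference.

\begin{thm}\label{getpref}
Let $m\ge2$, let $S,B_1,\ldots,B_m$ be disjoint large sets, and suppose that no subset of $S$ splits all of $B_1,\ldots,B_m$. Then there are distinct $j,k$ and large sets $S'\subseteq S$, $Y\subseteq B_j$, $Z\subseteq B_k$ with $S':Y\succ Z$.
\end{thm}
\Proof Choose a constant $t$ with $|B_j|\ge2n/t$ for all $j$. For each $j$ we distribute a {\em load} over $B_j$, initially zero. Take the vertices $v\in S$ in turn. Let $N_j(v)$ be the set of neighbours of $v$ in $B_j$ whose current load is less than $t$, and add $1/|N_j(v)|$ to the load of each member of $N_j(v)$. All loads stay at most $t+1$, and their sum is at most $n$. So the set $Z_j$ of vertices of $B_j$ with final load less than $t$ is large. Every neighbour of $v$ in $Z_j$ belongs to $N_j(v)$.

All but a small set of the vertices in $S$ have a neighbour in every $Z_j$. Hence there exist $k$ and a large set $S_0\subseteq S$ such that
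$$1\le|N_k(v)|\le|N_j(v)|\quad\text{for all $v\in S_0$ and all $j$}.$$
Put $g(v)=|N_k(v)|$; then $f_{Z_k}(v)\le2g(v)$ on $S_0$.

Suppose the conclusion is false. Then no large subset of $S_0$ prefers $B_j$ to $Z_k$, for $j\ne k$. Shrinking $S_0$ once for each such $j$, we obtain large sets $S_1\subseteq S_0$ and $Y_j\subseteq B_j$ (with $Y_k=Z_k$), and a constant $C$, such that
$$d(v,Y_j)\le Cg(v)\quad\text{for all $v\in S_1$ and all $j$}.$$
Choose a constant $\beta>0$ with $2(t+1)\beta n<|S_1|$ and $8mC\beta n\le|Y_j|$ for all $j$.

For each $j$, grow a set $X_j\subseteq S_1$ from the empty set as follows. While $D=B_j\cap N(X_j)$ has size less than $\beta n$, the bound on loads gives
$$\sum_{v\in S_1}\frac{|N_j(v)\cap D|}{|N_j(v)|}\le(t+1)|D|<\frac{|S_1|}{2}.$$
So some $v\in S_1$ has at least half of $N_j(v)$ outside $D$; add it to $X_j$. This increases $|D|$ by at least $g(v)/2$. When we stop, $\beta n\le|D|\le\beta n+\eps n\le2\beta n$, and so $\sum_{v\in X_j}g(v)\le4\beta n$.

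Let $X=X_1\cup\cdots\cup X_m$. For each $j$ we have $|B_j\cap N(X)|\ge\beta n$, and $|Y_j\cap N(X)|\le4mC\beta n\le|Y_j|/2$. Thus $X$ splits every $B_j$, a contradiction. This proves \ref{getpref}.~\bbox

Two preferences sometimes force a third, because edges can be counted from either end.

\begin{thm}\label{triangle}
If $P:Q\succ R$ and $Q:R\succ P$, then there are large sets $P'\subseteq P$ and $R'\subseteq R$ with $R':Q\succ P'$.
\end{thm}
\Proof We use the following consequence of averaging: if $A,B$ are large and $d(v,B)=O(\tau)$ on $A$, then $d(u,A)=O(\tau)$ on a large subset of $B$.

Let $\tau\ge1$ be a median of $f_R$ on $P$, and let $P'$ and $P^+$ be the sets of vertices of $P$ with $f_R\le\tau$ and $f_R\ge\tau$ respectively. Both are large. By averaging, $f_{P'}=O(\tau)$ on a large set $R'\subseteq R$.

Suppose that $R'$ does not prefer $Q$ to $P'$. Then there are large sets $R_1\subseteq R'$ and $Q_1\subseteq Q$ with $d(u,Q_1)=O(\tau)$ on $R_1$. Hence $d(v,R_1)=O(\tau)$ on a large set $Q_2\subseteq Q_1$. Since $Q:R\succ P$, the vertices $v\in Q_2$ with $f_P(v)\ge\tau$ form a small set; so $d(v,P)<\tau$ on a large set $Q_3\subseteq Q_2$. Averaging once more, $d(u,Q_3)=O(\tau)=O(f_R(u))$ on a large subset of $P^+$. This contradicts $P:Q\succ R$, and proves \ref{triangle}.~\bbox

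\section{Finding a cascade}

A blockade $(D_1,\ldots,D_k)$ is a {\em cascade} if $D_p:D_q\succ D_r$ whenever $p,q$ have opposite parity and $r>\max(p,q)$. Every contraction of a cascade is a cascade.

\begin{thm}\label{cascade}
For all $m\ge2$ and $k\ge1$ there exists $K$ such that every $m$-unsplit blockade of length $K$ has a contraction in which some $k$ blocks, suitably ordered, form a cascade.
\end{thm}
\Proof Write $(a:b\succ c)$ for the statement $B_a:B_b\succ B_c$ about the blocks. Apply \ref{saturate} to all these statements, and colour each triple of indices according to which of its six statements hold. Let $L=\max(k,2m+3)$. If $K$ is large enough, Ramsey's theorem gives $L+1$ blocks on which the colour is constant; call them $B_0,B_1,\ldots,B_L$, in order. We reserve $B_0$, and let $a,b,c$ range over $1,\ldots,L$. By construction:

\step{1}{If a statement $(a:b\succ c)$ holds in some contraction, then it holds in $(B_1,\ldots,B_L)$ for every triple of indices in the same relative order.}

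Call $(B_1,\ldots,B_L)$ {\em left-near}, {\em left-far}, {\em right-near} or {\em right-far} if, for all $a<b<c$, it satisfies $(a:b\succ c)$, $(a:c\succ b)$, $(c:b\succ a)$ or $(c:a\succ b)$ respectively. Reversing the order exchanges left and right.

\step{2}{If $(B_1,\ldots,B_L)$ is left-near or right-near, then it or its reverse is a cascade.}

We may assume it is left-near. If $(2:1\succ4)$, then $(b:a\succ c)$ for all $a<b<c$ by (1), and we have a cascade. Otherwise there are large sets $S\subseteq B_2$ and $Y\subseteq B_1$ with $f_Y=O(f_{B_4})$ on $S$. Since $(2:3\succ4)$, it follows that $S:B_3\succ Y$. So by (1), $(b:c\succ a)$ for all $a<b<c$. Now \ref{triangle} and (1) give $(c:b\succ a)$ for all $a<b<c$, and the reverse is a cascade. This proves (2).

\medskip
If the blockade is both left-far and right-far, then $B_1,B_L,B_2,B_{L-1},\ldots$ is a cascade. It remains to show that this case or (2) applies.

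By \ref{ball}, applied to $G[B_0]$ with unit weights, some large subset of $B_0$ has radius at most $4\rho$. It has neighbours in all but a small part of each other block. Let $A$ be its shortest initial segment such that $N(A)$ includes at least half of some block $B_a$ with $a\ge1$. Since degrees are $o(n)$, the set $B_j'=B_j\setminus N(A)$ is large for every $j\ge1$. By reversing $B_1,\ldots,B_L$ if necessary, we may assume that $a+m<L$. Put $I=\{a+1,\ldots,a+m\}$ and $S=B_a\cap N(A)$.

For each $X\subseteq S$, the set $A\cup X$ is tight. Since the blockade is $m$-unsplit, $X$ does not split all the sets $B_j'\;(j\in I)$. By \ref{getpref} and (1), the blockade is left-near or left-far, and by (2) we may assume it is left-far.

Then $S:B_L\succ\bigcup_{j\in I}B_j'$. So by \ref{cover} there exists $X\subseteq S$ such that $S'=B_L\cap N(X)$ is large, and $B_j''=B_j'\setminus N(X)$ is large for each $j\in I$. For each $X'\subseteq S'$, the set $A\cup X\cup X'$ is tight, and so $X'$ does not split all the sets $B_j''\;(j\in I)$. By \ref{getpref} and (1) again, the blockade is right-near or right-far. This proves \ref{cascade}.~\bbox

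\section{Matchings and connectors}

We need two lemmas about sets that prefer each other. The first will supply the edges of a tree.

\begin{thm}\label{matching}
Suppose that $P:Q\succ W$ and $Q:P\succ W$, with $|P|=|Q|=M$, and let $\eta>0$ be a constant. Then there is a nonnegative matrix $\pi(u,v)\;(u\in P,v\in Q)$ such that:
\begin{itemize}
\item $\pi(u,v)=0$ unless $u,v$ are adjacent;
\item all row and column sums are at most $1$;
\item $\pi(u,v)\le\eta/\max(f_W(u),f_W(v))$ for all $u,v$; and
\item the sum of all the entries is $M-o(n)$.
\end{itemize}
\end{thm}
\Proof Among the matrices with the first three properties, choose one with maximum sum. Let $P'\subseteq P$ and $Q'\subseteq Q$ index the rows and columns with sum less than $1$. If the last property fails, both are large. By maximality, equality holds in the third property for every edge between $P'$ and $Q'$.

Separating by medians, we may assume by symmetry that there are large sets $P''\subseteq P'$ and $Q''\subseteq Q'$ with $f_W(u)\ge f_W(v)$ for all $u\in P''$ and $v\in Q''$. For $u\in P''$, the sum of row $u$ is at least $\eta\,d(u,Q'')/f_W(u)$. Hence $d(u,Q'')\le f_W(u)/\eta$, contrary to $P:Q\succ W$. This proves \ref{matching}.~\bbox

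The second lemma will supply the handles. It uses the familiar way of making a dominating set connected at the cost of tripling its size.

\begin{thm}\label{connector}
Suppose that $L:R\succ W$, $R:L\succ W$ and $L:Y\succ W$, and let $\delta>0$ be a constant. Then there is a tight set $X\subseteq L\cup R$ such that $|N(X)\cap W|\le\delta n$ and $Y\setminus N(X)$ is small.
\end{thm}
\Proof Write $f=f_W$ and $\eta=\delta/5$. Separating by medians, choose large sets $P,Q$, one in $L$ and the other in $R$, such that $f(u)\ge f(v)$ for all $u\in P$ and $v\in Q$. By \ref{cover} there exists $U\subseteq P$ with $f(U)\le\eta n$ such that $Q\cap N(U)$ is large. Assign each vertex of $Q\cap N(U)$ to one of its neighbours in $U$, and let $Q_u$ be the set assigned to $u$. We may assume that each $Q_u$ is nonempty.

Let $J$ be the graph on $U$ in which distinct $u,u'$ are adjacent if some edge of $G$ joins $Q_u$ and $Q_{u'}$, and give $u$ weight $|Q_u|$. Anticomplete sets in $J$ yield anticomplete sets in $G$, with sizes equal to their weights. So by \ref{ball}, $J$ has a rooted subtree of depth at most $4\rho$, with vertex set $U'$ say, such that $\bigcup_{u\in U'}Q_u$ is large.

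For each edge $uu'$ of this tree, choose an edge of $G$ between $Q_u$ and $Q_{u'}$. Let $A$ consist of $U'$ and the ends of the chosen edges. Then $A$ has radius at most $12\rho$, and $Q\cap N(A)$ is large. We added fewer than $2|U'|$ vertices, all from $Q$, so $f(A)\le3f(U')\le3\eta n$.

If $Q\subseteq L$, let $A'=A$. If $Q\subseteq R$, apply \ref{cover} to the preference $Q\cap N(A):L\succ W$, and add the resulting set to $A$ to form $A'$. In both cases $A'$ has radius at most $12\rho+1$, $f(A')\le4\eta n$, and $L\cap N(A')$ is large. Finally apply \ref{cover} to $L\cap N(A'):Y\succ W$, and add the resulting set to $A'$ to form $X$. Its radius is at most $12\rho+2\le14\rho$, and $f(X)\le\delta n$. This proves \ref{connector}.~\bbox

\section{Hiding a tree}\label{sec:hide}

Now we prove \ref{unsplit}. We embed a tree by a tree-indexed random walk, a device recently used for induced trees by Bierbaumer and Buci\'c~\cite{BB}. The difficulty is to attach the handles. Each must avoid the neighbourhood of the tree, and so depends on the tree; and we must stop it from missing just those vertices where it ought to attach. To do so, we mix the tree with random decoys, and make the handles avoid the decoys as well. A second moment estimate then shows that the handles carry little information about the points of attachment.

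\bigskip
\noindent{\bf Proof of \ref{unsplit}.\ \ }
We may assume that $V(F)=V(H)$. Let $e_1,\ldots,e_s$ be the edges of $H$ outside $F$. By adding a disjoint edge to $H$ if necessary, we may assume that $s\ge1$. Make a rooted tree from $F$ by adding a root, adjacent to one vertex of each component. Then, for each $j$, attach a new pendant path of length one or two at each end of $e_j$, so that the far ends $a_j,b_j$ of these two paths have even depth. Call the resulting tree $T$.

Choose an injection $\iota$ from $V(T)$ to the positive integers that increases away from the root, and is odd precisely at the vertices of even depth. After its values we reserve, in increasing order:
\begin{itemize}
\item $sm$ even indices, whose blocks will form the {\em pool};
\item for $j=1,\ldots,s$, an odd index and then an even index, whose blocks will be called $L_j$ and $R_j$;
\item one last index $k$.
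\end{itemize}
Let $K$ satisfy \ref{cascade} for $m,k$. It suffices to find a rainbow filleting in an $m$-unsplit cascade $(D_1,\ldots,D_k)$, and we may assume that all its blocks have the same size $M$. Put $W_q=\bigcup_{r>q}D_r$ and $Z=\bigcup_j(L_j\cup R_j)$. If $p<q<k$ and $p,q$ have opposite parity, then $D_p:D_q\succ W_q$ and $D_q:D_p\succ W_q$.

For each $j$ and each pool block $C$, add to $T$ a leaf $x_{j,C}$ adjacent to $a_j$, and a leaf $y_{j,C}$ adjacent to $b_j$. We call these the {\em ports of stage $j$}, and define $\iota$ at both to be the index of $C$. Let $T^+$ be the tree with all the ports added, and write $B_t=D_{\iota(t)}$ for $t\in V(T^+)$. Define constants
$$h=|T^+|,\qquad \delta=\frac1{50sh^2},\qquad \theta=\frac1{40h},\qquad \eta=\frac1{80h^2}.$$

\step{1}{Let $1\le j\le s$, let $L\subseteq L_j$ and $R\subseteq R_j$ have size at least $M/2$, and let $\mathcal C$ be a nonempty set of pool blocks. Then there exist a tight set $X\subseteq L\cup R$ and $C\in\mathcal C$ such that:
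\begin{itemize}
\item at most $\delta M$ vertices of the blocks after $R_j$ belong to $N(X)$;
\item $|C\setminus N(X)|\le\delta M$; and
\item $|C'\cap N(X)|\le\delta M$ for all but at most $m$ members $C'$ of $\mathcal C$.
\end{itemize}}

Apply \ref{connector} with $Y\in\mathcal C$, and with $W$ the union of the blocks after $R_j$. This gives a tight set with the first two properties. Let $X$ be its shortest initial segment that has the second property for some $C\in\mathcal C$. Since degrees are $o(n)$, we have $|C'\setminus N(X)|\ge\delta M/2$ for every $C'\in\mathcal C$. So $X$ splits every $C'\in \mathcal C$ with $|C'\cap N(X)|>\delta M$, and there are fewer than $m$ of these. This proves (1).

\medskip
For almost all $i$, statement (1) holds in $G_i$ for all choices of $j,L,R,\mathcal C$ at once; for otherwise we could select a bad choice for almost every $i$, and this sequence would contradict (1). Fix a rule that selects $X,C$ given $j,L,R,\mathcal C$. The rest of the proof is a finite probabilistic argument in one such $G_i$.

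For each edge $tt'$ of $T^+$ with $\iota(t)<\iota(t')$, apply \ref{matching} to $B_t,B_{t'}$ and $W_{\iota(t')}$, with the constant $\eta$. Call the resulting matrix $\pi_{tt'}$, and its transpose $\pi_{t't}$. For each map $\phi$ on $V(T^+)$ with $\phi(t)\in B_t$ for all $t$, put
$$w(\phi)=\frac1M\prod_{tt'\in E(T^+)}\pi_{tt'}(\phi(t),\phi(t')).$$
Since row and column sums are at most $1$, summing over the image of a leaf contributes a factor of at most $1$. So the total weight of the maps with a given restriction to a subtree is at most the corresponding expression for that subtree. In particular, for each $t$ and $v\in B_t$, the maps with $\phi(t)=v$ have total weight at most $1/M$.

Now build $T^+$ from one vertex by adding leaves. The total weight starts at $1$, and adding a leaf $t'$ at $t$ reduces it by at most
$$\frac1M\sum_{u\in B_t}\Bigl(1-\sum_{v\in B_{t'}}\pi_{tt'}(u,v)\Bigr)=o(1).$$
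So we may choose a random map $\Phi$ that equals $\phi$ with probability $w(\phi)$, and is undefined with the remaining probability, which is at most $1/5$. Events that mention values of $\Phi$ include the condition that it is defined. When $\Phi$ is defined, it maps edges to edges.

\step{2}{If $t,z$ are nonadjacent in $T^+$ and $\iota(t)<\iota(z)$, then $\Phi(t),\Phi(z)$ are adjacent with probability at most $\eta$.}

Let $t'$ be the second vertex of the path from $t$ to $z$. Either $t'$ is the parent of $t$, or $z$ is a proper descendant of $t'$; in both cases $\iota(t')<\iota(z)$. Hence $B_z$ is included in the set $W$ used for the edge $tt'$, and so $\pi_{tt'}(u,u')\le\eta/f_{B_z}(u)$. Let $\Pi$ be the product of the matrices along the path from $t'$ to $z$. Its column sums are at most $1$. So the probability is at most
$$\frac1M\sum_{u\in B_t}\ \sum_{v\in B_z\cap N(\{u\})}\ \sum_{u'\in B_{t'}}\pi_{tt'}(u,u')\Pi(u',v)\le\frac1M\sum_{u\in B_t}\frac{\eta\,d(u,B_z)}{f_{B_z}(u)}\le\eta.$$
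This proves (2).

\medskip
Next we choose the decoys. Put $\lambda(v)=\theta/f_Z(v)$. For each $t\in V(T^+)$, let $V_t\subseteq B_t$ contain each $v\in B_t$ with probability $\lambda(v)$, all these choices being independent of one another and of $\Phi$. Let $U_t=V_t\cup\{\Phi(t)\}$, or $U_t=V_t$ if $\Phi$ is undefined. The set $Z$ is included in each set $W$ used above. So for every edge $tt'$, taken in either direction,
$$\pi_{tt'}(u,v)\le\frac{\eta}{f_Z(v)}=\frac{\lambda(v)}{2h}.\eqno(*)$$

\step{3}{With probability at least $4/5$, at most $M/4$ vertices of $Z$ have a neighbour in $\bigcup_tU_t$.}

The expected number of such vertices is at most $h(\theta M+\eps n)\le2h\theta M=M/20$, and (3) follows from Markov's inequality.

\step{4}{Let $\ell\in V(T^+)$, and let $S$ be a function that assigns a subset of $B_\ell$, of size at most $s\delta M$, to each family $(A_t:t\ne\ell)$ of sets $A_t\subseteq B_t$. Then $\Phi(\ell)\in S(U_t:t\ne\ell)$ with probability at most $1/(5h)$.}

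For $c\in B_\ell$, define the random variable
$$Y_c=\sum_{\phi:\,\phi(\ell)=c}Mw(\phi)\prod_{t\ne\ell}\frac{{\bf 1}[\phi(t)\in V_t]}{\lambda(\phi(t))}.$$
By independence,
$$\mathbb E\,Y_c^2=\sum_{\phi,\psi:\,\phi(\ell)=\psi(\ell)=c}Mw(\phi)\,Mw(\psi)\prod_{t\ne\ell:\,\phi(t)=\psi(t)}\frac1{\lambda(\phi(t))}.$$
Fix $\phi$, and sum over the values $\psi(t)$ one at a time, working inwards towards $\ell$. Let $t'$ be the neighbour of $t$ on the path to $\ell$. Whatever $\psi(t')$ is, the sum over $\psi(t)$ contributes a factor of at most
$$1+\frac{\pi_{t't}(\psi(t'),\phi(t))}{\lambda(\phi(t))}\le1+\frac1{2h},$$
by $(*)$. Since $\sum_{\phi:\,\phi(\ell)=c}Mw(\phi)\le1$, we deduce that $\mathbb E\,Y_c^2\le(1+1/(2h))^h\le2$.

For fixed $v$, the set $V_t\cup\{v\}$ has the distribution of $V_t$ conditioned on containing $v$. So, writing $S^*=S(V_t:t\ne\ell)$, the probability in (4) equals
$$\frac1M\,\mathbb E\sum_{c\in S^*}Y_c\le\frac1M\bigl(\mathbb E|S^*|\bigr)^{1/2}\Bigl(\sum_{c\in B_\ell}\mathbb E\,Y_c^2\Bigr)^{1/2}\le(2s\delta)^{1/2}=\frac1{5h},$$
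by the Cauchy-Schwarz inequality. This proves (4).

\medskip
We construct sets $X_1,\ldots,X_s$ in $s$ stages, looking only at the sets $U_t$. Let $\mathcal C_1$ be the pool. At stage $j$, let $O_j$ be the union of $X_1,\ldots,X_{j-1}$ and of the sets $U_t$ for which $t$ is a vertex of $T$ or a port of a stage before $j$. If $L_j\setminus N(O_j)$ or $R_j\setminus N(O_j)$ has size less than $M/2$, we stop. Otherwise we apply our rule for (1) to these two sets and $\mathcal C_j$, obtaining $X_j$ and $C_j$, and we put
$$\mathcal C_{j+1}=\{C\in\mathcal C_j:|C\cap N(X_j)|\le\delta M\}.$$
Each stage discards at most $m$ blocks, so $\mathcal C_j$ is nonempty for $j\le s$. Stage $j$ discards $C_j$, so the blocks $C_1,C_2,\ldots$ are distinct.

Let $\ell$ be a port of stage $j$. If stage $j$ is completed and $B_\ell=C_j$, let
$$S_\ell=(C_j\setminus N(X_j))\cup(C_j\cap N(X_1\cup\cdots\cup X_{j-1}));$$
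otherwise let $S_\ell=\emptyset$. Then $|S_\ell|\le s\delta M$. The first $j$ stages do not look at $U_\ell$, so (4) applies to $S_\ell$. Since $1/5+h^2\eta+1/5+h/(5h)<1$, there is an outcome in which:
\begin{itemize}
\item $\Phi$ is defined;
\item $\Phi(t),\Phi(z)$ are nonadjacent whenever $t,z$ are nonadjacent in $T^+$ and $\iota(t)\ne\iota(z)$;
\item at most $M/4$ vertices of $Z$ have a neighbour in $\bigcup_tU_t$; and
\item $\Phi(\ell)\notin S_\ell$ for every port $\ell$.
\end{itemize}
Fix such an outcome. At stage $j$, at most $M/4+s\delta M\le M/2$ vertices of $L_j\cup R_j$ lie in $N(O_j)$, so all the stages are completed.

The image of $T$ under $\Phi$ is an induced copy of $T$. Let $x_j=\Phi(x_{j,C_j})$ and $y_j=\Phi(y_{j,C_j})$. The only neighbour of $x_j$ in this copy is $\Phi(a_j)$, and that of $y_j$ is $\Phi(b_j)$. Both $x_j$ and $y_j$ have neighbours in $X_j$, by the last bullet; and $X_j$ is anticomplete to the copy of $T$, because the copy lies in $O_j$.

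For $j<j'$, the sets $X_j\cup\{x_j,y_j\}$ and $X_{j'}\cup\{x_{j'},y_{j'}\}$ are anticomplete. Indeed, the first lies in $O_{j'}$, and so is anticomplete to $X_{j'}$. The set $\{x_{j'},y_{j'}\}$ is anticomplete to $X_j$ by the last bullet, and to $\{x_j,y_j\}$ by the second, since $C_j\ne C_{j'}$.

For each $j$, take a shortest path from $x_j$ to $y_j$ in $G[X_j\cup\{x_j,y_j\}]$; it has length at most $28\rho+2$. Add these paths to the copy of $T$, and delete the root. The result is an induced $F$-filleting of $H$, with handles of length at most $28\rho+8\le40\rho$, and each vertex of $H$ is alone in its block. This proves \ref{unsplit}.~\bbox

This completes the proof of \ref{rainbow}, and hence of \ref{main} and \ref{forest}.

\section{Residues and masses}\label{sec:last}

We return to ordinary finite graphs. The next proof extends the Ramsey argument used for cycles in the last section of~\cite{pure2}.

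\bigskip
\noindent{\bf Proof of \ref{residues}.\ \ }
Suppose that $q$ is even and $r$ has odd sum on some cycle. A filleting with the given residues is not bipartite. It has no triangle, since $F$ is a forest, so it contains an odd cycle of length at least five. It is therefore not a comparability graph. But the ideal of comparability graphs is coherent, by a construction of Fox~\cite{fox} (see~\cite{pure2}). So the first statement implies the second.

Now assume the second statement, and assume that $V(F)=V(H)$. Form a tree $T$ by joining a new vertex to each component of $F$ by a path of length one or two. If $q$ is even, there is a map $c:V(H)\to\{0,1\}$ with $r(uv)\equiv c(u)+c(v)$ modulo $2$ for each edge $uv$, and we choose the new paths so that $c$ extends to a proper two-colouring of $T$. Whether $q$ is odd or even, for each edge $uv$ of $H$ outside $F$ there is then a walk in $T$ from $u$ to $v$ of length $r(uv)$ modulo $q$.

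Let $F^*$ consist of many disjoint copies of $T$. Form $H^*$ from it by making the copies of $t$ pairwise adjacent, for each $t\in V(T)$. By \ref{forest}, every coherent ideal has a member $J$ that is an $F^*$-filleting of $H^*$. By Ramsey's theorem we may keep many copies of $T$ such that the length modulo $q$ of the handle between two copies of $t$ depends only on $t$. A {\em hop} is a path formed by $q$ of these handles, passing through $q+1$ distinct copies of one vertex $t$. Its length is divisible by $q$.

Take $V(H)$ in the first copy of $T$. For each edge $uv$ outside $F$, follow the chosen walk in this way: hop from $u$ to another copy of $T$, traverse the first edge of the walk in that copy, hop to another copy, traverse the second edge, and so on, ending with a hop to $v$ in the first copy. Apart from the first copy, let no copy be visited twice, either by one of these paths or by two of them. These paths and $V(H)$ induce an $F$-filleting of $H$ in $J$, with the required residues. This proves \ref{residues}.~\bbox

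The theorem for paths in~\cite{pure2} was proved more generally, with $|X|/|G|$ replaced by any {\em mass}: a monotone subadditive set function with value $0$ on $\emptyset$ and $1$ on $V(G)$. For additive masses, the same extension holds for forests.

\begin{thm}\label{weights}
For every graph $H$ and forest $F$ in $H$, there exists $\eps>0$ with the following property. Let $G$ have nonnegative vertex weights $w$ summing to $1$, such that $w(N[\{v\}])<\eps$ for each vertex $v$, and no two anticomplete sets both have weight at least $\eps$. Then $G$ contains an $F$-filleting of $H$.
\end{thm}
\Proof By adding to $F$ and $H$ a pendant path of length three at every vertex, we may assume that no two vertices of any filleting have the same set of neighbours. Let $6\eps$ satisfy \ref{forest}. For large $M$, replace each vertex $v$ by a stable set of $\lfloor Mw(v)\rfloor$ copies, obtaining a graph $G'$ with $|G'|\ge M/2$. Its degrees are less than $2\eps|G'|$.

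Two anticomplete sets of size at least $6\eps|G'|$ in $G'$ would give sets $A,B\subseteq V(G)$, perhaps intersecting, of weight at least $3\eps$, such that no vertex of $A$ is adjacent to a vertex of $B$. Choose $I\subseteq A\cap B$ minimal with $w((A\setminus B)\cup I)\ge\eps$. Then $w(I)<2\eps$, so $(A\setminus B)\cup I$ and $B\setminus I$ contradict the hypothesis. Thus $G'$ contains an $F$-filleting of $H$. This uses at most one copy of each vertex, and so $G$ contains it too. This proves \ref{weights}.~\bbox

We have not proved \ref{weights} for arbitrary masses, such as $\chi(G[X])/\chi(G)$, and in that generality the result of~\cite{pure2} for paths is not superseded. Our argument counts edges from both ends, in \ref{triangle} and \ref{matching}, and this needs additivity. As far as we know, the version for arbitrary masses is open even when $F=H$.

\begin{thebibliography}{99}
\bibitem{BB} M. Bierbaumer and M. Buci\'c, ``Polylogarithmic bound for the Gy\'arf\'as-Sumner conjecture'', {\tt arXiv:2611.06699}.
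\bibitem{BBT} M. Bonamy, N. Bousquet and S. Thomass\'e, ``The Erd\H{o}s-Hajnal conjecture for long holes and antiholes'', {\em SIAM J. Discrete Math.} {\bf 30} (2016), 1159--1164.
\bibitem{BLT} N. Bousquet, A. Lagoutte and S. Thomass\'e, ``The Erd\H{o}s-Hajnal conjecture for paths and antipaths'', {\em J. Combinatorial Theory, Ser. B} {\bf 113} (2015), 261--264.
\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Math.} {\bf 375} (2020), 107396.
\bibitem{pure2} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. II. Excluding all subdivisions of a graph'', {\tt arXiv:1804.01060}.
\bibitem{davies} J. Davies, ``Pivot-minors and the Erd\H{o}s-Hajnal conjecture'', {\tt arXiv:2305.09133}.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, ``Ramsey-type theorems'', {\em Discrete Applied Math.} {\bf 25} (1989), 37--52.
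\bibitem{fox} J. Fox, ``A bipartite analogue of Dilworth's theorem'', {\em Order} {\bf 23} (2006), 197--209.
\bibitem{LPSS} A. Liebenau, M. Pilipczuk, P. Seymour and S. Spirkl, ``Caterpillars in Erd\H{o}s-Hajnal'', {\em J. Combinatorial Theory, Ser. B} {\bf 136} (2019), 33--43.
\bibitem{rodl} V. R\"odl, ``On universality of graphs with uniformly distributed edges'', {\em Discrete Math.} {\bf 59} (1986), 125--134.
\bibitem{pure5} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. V. Excluding some long subdivision'', {\tt arXiv:2105.03956}.
\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', {\tt arXiv:2201.04062}.
\end{thebibliography}
\end{document}
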